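\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Op}{\mathcal O}
\newcommand{\G}{\mathrm G}
\newcommand{\KK}{\mathbb K}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\nn}{\mathfrak n}
\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem*{rem}{Remark}

\title{\bfseries A Specht criterion for finite-dimensional superalgebras with nilpotent square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be the variety generated, over a field of characteristic~$0$, by the Grassmann envelope of an arbitrary finite-dimensional nonassociative superalgebra with nilpotent square. We prove that all subvarieties of $\V$ are finitely based relative to $\V$ if and only if every finite-dimensional $\V$-superalgebra whose maximal subalgebras contain its square and whose minimal ideals lie in its annihilator is nilpotent. We also determine when the variety of central extensions of $\V$-algebras is Spechtian. Finally, we show that there is a continuum of limit varieties of right alternative metabelian algebras, all of whose proper subvarieties are nilpotent.
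\end{abstract}

{\small\noindent{\bfseries Key words:} Spechtian variety, limit variety, superalgebra, metabelian algebra, right alternative algebra, trace ring.}

\section*{Introduction}

Throughout, $\F$ is a field of characteristic~$0$. A variety of $\F$-algebras is \textit{Spechtian} if it has a finite basis of identities and so does each of its subvarieties. A \textit{limit variety} is a minimal non-finitely based one.

By the theorem of A.~R.~Kemer~\cite{Kemer}, associative algebras form a Spechtian variety. The same property was established by A.~Ya.~Vais and E.~I.~Zel'manov~\cite{VZ} for the variety of a finitely generated Jordan PI-algebra, and by A.~V.~Iltyakov~\cite{Iltyakov} for that of a finite-dimensional Lie algebra. See~\cite{Drensky} for a recent survey.

Much of the work on nonassociative algebras concerns those with nilpotent square, where both outcomes occur. Positive results are due to Yu.~A.~Medvedev~\cite{Medvedev} for metabelian algebras with a two-term identity, to A.~N.~Krasil'nikov~\cite{Krasilnikov} for Lie algebras with nilpotent commutator ideal, and to U.~U.~Umirbaev~\cite{Umirbaev} for solvable alternative algebras. The situation is different in the variety $\mathrm{RA}_2$ of right alternative metabelian algebras, given by
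$$
(xy)y=x(yy),\qquad (xy)(zt)=0.
$$
V.~P.~Belkin~\cite{Belkin} found a non-finitely based subvariety there. I.~M.~Isaev~\cite{Isaev} found one generated by a finite-dimensional algebra, and S.~V.~Pchelintsev~\cite{Pchelintsev} found one inside the variety of the Grassmann algebra of rank~$2$. A.~Kuz'min~\cite{Kuzmin} gave an example generated by the Grassmann envelope of a five-dimensional superalgebra, and observed that it is not a limit variety.

Each of these results depends on calculations with the identities of the class at hand. In this paper we give a structural criterion that makes no reference to particular identities.

\medskip

We say that an algebra or superalgebra $A$ has \textit{nilpotent square} if, for some $c\geqslant2$, every product with at least $c$ factors from $A^2$ is zero, whatever its other factors and its bracketing. The case $c=2$ is that of metabelian algebras. By $\G(A)=\G_0\otimes A_0+\G_1\otimes A_1$ we denote the Grassmann envelope, and $A$ is a \textit{$\V$-superalgebra} if $\G(A)$, as an $\F$-algebra, lies in $\V$. Subalgebras and ideals of superalgebras are always $\mathbb Z_2$-graded, and $\Ann B=\{b\mid bB=Bb=0\}$.

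Let $B$ be a superalgebra of finite dimension over an algebraically closed extension of $\F$. A \textit{supplement} in $B$ is a subalgebra $C$ with $C+B^2=B$. Consider two conditions:
\begin{enumerate}
\item[(P1)] $B$ has no proper supplement, i.~e. every maximal subalgebra contains $B^2$;
\item[(P2)] every minimal ideal of $B$ lies in $\Ann B$.
\end{enumerate}
Both hold if $B$ is nilpotent. We call $B$ \textit{pseudonilpotent} if it satisfies both.

In the next two theorems $\V=\Var\G(A)$, where $A\ne0$ is any finite-dimensional superalgebra over $\F$ with nilpotent square. The case $A_1=0$ gives the variety of an ordinary finite-dimensional algebra.

\begin{theorem}\label{th1}
Every subvariety of $\V$ is distinguished in $\V$ by finitely many identities if and only if every pseudonilpotent $\V$-superalgebra is nilpotent. If this condition fails, then the ordered set of all subsets of $\mathbb N$ embeds into the ordered set of subvarieties of~$\V$.

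In particular, a finitely based $\V$ is Spechtian if and only if every pseudonilpotent $\V$-superalgebra is nilpotent.
\end{theorem}

The second theorem does not assume a finite basis. Let $\V^+\supseteq\V$ be the variety of all algebras $B$ such that $B/\Ann B\in\V$.

\begin{theorem}\label{th2}
The variety $\V^+$ is Spechtian if and only if every $\V$-superalgebra that is finite-dimensional over an algebraically closed extension of $\F$ and satisfies {\upshape(P1)} is nilpotent. In particular, this condition implies that $\V$ is Spechtian.
\end{theorem}

The condition of Theorem~\ref{th2} is the classical Frattini criterion for nilpotency, proved for Lie algebras by D.~W.~Barnes~\cite{Barnes}; see~\cite{Towers} for the Frattini theory of general algebras. Thus the validity of this criterion alone forces the Specht property.

The third theorem shows that the finite dimension of $A$ cannot be dropped from Theorem~\ref{th2}. It also shows that no countable list of forbidden subvarieties describes the Spechtian subvarieties of $\mathrm{RA}_2$. As in~\cite{Kuzmin}, let $\mathrm{RA}_2'\subset\mathrm{RA}_2$ be given by $(x\circ y)\circ z=0$, where $x\circ y=xy+yx$.

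\begin{theorem}\label{th3}
The variety $\mathrm{RA}_2'$ contains a continuum of limit varieties whose proper subvarieties are all nilpotent and whose finite-dimensional superalgebras, over any extension of $\F$, are all nilpotent.
\end{theorem}

Our results do not settle the Specht problem for all Lie or all Jordan algebras, and Theorem~\ref{th1} does not decide whether $\V$ itself is finitely based.

The combination of Shirshov's theorem with absorption of traces in Sec.~\ref{Sec:Critical} goes back to Yu.~P.~Razmyslov and A.~R.~Kemer (see~\cite{KBR}). Here it is applied to an algebra of operators that contains the substitutions as well as the multiplications. The use of Sturmian words in Sec.~\ref{Sec:Limit} follows S.~P.~Mishchenko and A.~Valenti~\cite{MV}, who obtained in this way uncountably many minimal non-nilpotent varieties of general nonassociative algebras.

\section{Free superalgebras and their models}

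\subsection{Notations and known results}

Let $\V$ be a variety of algebras with nilpotent square, with a fixed constant $c$. We use the following notations:
\begin{trivlist}
\item[] $\Phi$ is the free $\V$-superalgebra on $p$ even and $q$ odd generators $x_i$, graded by degree;
\item[] $B^n$ is the span of all products of at least $n$ elements of $B$;
\item[] $\Der^+B$ is the Lie superalgebra of the superderivations that map $B$ into $B^2$;
\item[] $\Op\subseteq\End\Phi$ is the associative algebra generated by the parity automorphism, the multiplications $L_f,R_f$ $(f\in\Phi)$, and $\Der^+\Phi$;
\item[] $\Op_+$ is the part of positive degree of the graded algebra $\Op$.
\end{trivlist}
Operators are written on the left. From now on ``graded'' refers to degree. A graded $\Op$-module is \textit{Noetherian} if it satisfies the ascending chain condition on graded submodules. An element of an $\Op$-module is \textit{inert} if it is annihilated by $\Op_+$.

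Besides standard commutative algebra, we use four known results.
\begin{enumerate}
\item[(F1)] \textit{Shirshov's theorem}~\cite{KBR}. For a finitely generated associative PI-algebra there are a finite set $W$ of nonempty words in the generators and a number $h$ such that the products $w_1^{k_1}\cdots w_h^{k_h}$, $w_i\in W$, span the algebra.
\item[(F2)] \textit{The Posner--Rowen theorem}~\cite{Rowen}. Every nonzero ideal of a prime PI-algebra contains a nonzero central element. Inverting the nonzero central elements gives a finite-dimensional central simple algebra.
\item[(F3)] \textit{Jacobson's theorem}~\cite[Chap.~II]{Jacobson}. Let a set of nilpotent operators on a finite-dimensional space contain, together with any $a,b$, an operator $ab+\gamma ba$ for some scalar $\gamma=\gamma(a,b)$. Then it generates a nilpotent associative algebra.
\item[(F4)] A $\mathbb Z$-graded ring in which products of nonzero graded ideals are nonzero is prime. A graded submodule that meets every nonzero graded submodule meets every nonzero submodule~\cite{NVO}.
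\end{enumerate}

\subsection{Models}\label{SubSec:Models}

Let $K$ be a commutative $\F$-algebra. A \textit{model over $K$} is a $K$-superalgebra $M$ with a homomorphism $\Phi\to M$ such that the image spans $M$ over $K$ and every $D\in\Der^+\Phi$ induces a $K$-linear superderivation of $M$. We denote the elements of $\Phi$ and their images by the same letters. A model is a $\V$-superalgebra on which $\Op$ acts $K$-linearly. Its quotient by a $K\Op$-submodule is again a model.

\begin{lm}\label{lm Taylor}
Let $M$ be a model over $K$, let $\Lambda$ be a supercommutative $K$-algebra, and let $\delta_i\in M^2\otimes_K\Lambda$ have the parity of $x_i$. Then the substitution $x_i\mapsto x_i+\delta_i$ defines a $\Lambda$-linear endomorphism of $M\otimes_K\Lambda$, which belongs to $1+\Lambda\Op_+$.
\end{lm}

\proof
Let $D_1,\dots,D_k$ be even or odd superderivations of $\Phi$. Denote by $\{D_1,\dots,D_k\}$ the operator that replaces $k$ distinct occurrences of generators in a monomial by their images under $D_1,\dots,D_k$, summing over all choices with the usual signs. Then $\{D\}=D$ and
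\begin{equation}\label{eq brace}
D_0\{D_1,\dots,D_k\}=\{D_0,D_1,\dots,D_k\}+\sum_{j=1}^k\pm\{D_1,\dots,D_j',\dots,D_k\},
\end{equation}
where $D_j'$ is the superderivation with $D_j'x_i=D_0D_jx_i$. If all the $D_j$ lie in $\Der^+\Phi$, then by induction $\{D_1,\dots,D_k\}\in\Op_+$, and this operator vanishes for $k\geqslant c$.

For $f\in\Phi$, expansion shows that $f(x+\delta)-f(x)$ is obtained by applying to $f$ a $\Lambda$-linear combination of these operators, which does not depend on $f$. So the substitution is induced by an element of $1+\Lambda\Op_+$. This operator is multiplicative on the image of $\Phi$, and therefore on $M\otimes_K\Lambda$.
\endproof

The basic example comes from generic elements. Let $\V=\Var\G(B)$, where $B$ is finite-dimensional over a field $E\supseteq\F$. Choose a basis $\{b_k\}$ of $B^2$ and complete it by elements $h_j$ to a basis of $B$, each element being even or odd. Let $E[\tau,\nu]$ be the free supercommutative algebra on variables $\tau_{ij},\nu_{ik}$ of suitable parities. As usual, $\Phi$ is identified with the $\F$-subalgebra of $B\otimes_E E[\tau,\nu]$ generated by
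\begin{equation}\label{eq generic}
x_i=\sum_j h_j\otimes\tau_{ij}+\sum_k b_k\otimes\nu_{ik}.
\end{equation}
The elements of $\Phi$ have degree less than $c$ in the variables $\nu$. Every $D\in\Der^+\Phi$ is induced by the superderivation of $E[\tau,\nu]$ that annihilates $E[\tau]$ and sends the $\nu_{ik}$, up to sign, to the coordinates of $Dx_i$. Hence, if $K$ is the even part of $E[\tau]$, then $K\Phi$ is a model that is finitely generated as a $K$-module.

\subsection{Reduction to $\Op$-modules}

\begin{lm}\label{lm reduction}
{\upshape(a)} Let $\V=\Var\G(A)$, $p=\dim A_0$, and $q=\dim A_1$. If $\Phi$ is Noetherian, then every subvariety of $\V$ is distinguished in $\V$ by finitely many identities.

{\upshape(b)} Suppose that, for some $p,q$, the superalgebra $\Phi$ contains nonzero inert elements of arbitrarily large degree. Then the ordered set of subsets of $\mathbb N$ embeds into the ordered set of subvarieties of $\V$.
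\end{lm}

\proof
(a) Let $X\cong A^*$ be the span of the generators, and let $P_n$ be the $\mathrm S_n$-module of multilinear polynomials of degree $n$ in the free $\V$-algebra. The component of degree $n$ of $\Phi$ is $P_n\otimes_{\mathrm S_n}X^{\otimes n}$, where $\mathrm S_n$ permutes the factors with signs. Evaluation on $A$ embeds $P_n$ into a sum of copies of $X^{\otimes n}$. Since $\mathrm S_n$-modules are semisimple and self-dual, the map $U\mapsto U\otimes_{\mathrm S_n}X^{\otimes n}$ preserves strict inclusions between submodules of $P_n$. So a strictly ascending chain of T-ideals of the free $\V$-algebra gives a strictly ascending chain of graded $\Op$-submodules of~$\Phi$.

(b) Let $Z_n$ be the space of inert elements of degree $n$. The superderivations of degree $0$ normalize $\Der^+\Phi$ and the space of multiplications, so they preserve $Z_n$. Thus for every set $S$ of degrees, $J_S=\bigoplus_{n\in S}Z_n$ is an ideal stable under all superderivations. By~\eqref{eq brace}, applied now to arbitrary superderivations, $J_S\otimes\Lambda$ is stable under all parity-preserving substitutions in $\Phi\otimes\Lambda$, for every supercommutative $\Lambda$. Therefore $\Phi/J_S$ is the free superalgebra, on the same generators, of the variety $\Var\G(\Phi/J_S)$. As $S$ runs over the subsets of the infinite set $\{n\mid Z_n\neq0\}$, these varieties are ordered by reverse inclusion of the sets $S$.
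\endproof

\subsection{Spans of submodules}

An $\Op$-submodule of a model is only an $\F$-space. The next lemma relates it to submodules over the larger ring of scalars.

\begin{lm}\label{lm span}
Let $Y$ be a module of finite length over a commutative $\F$-algebra $k$, with a $k$-linear action of $\Op$. Every nonzero $\Op$-submodule of $Y$ contains a nonzero $\Op$-submodule $N$ such that each composition factor of the $k\Op$-module $kN$ is isomorphic to a simple $k\Op$-submodule of $Y$.
\end{lm}

\proof
Choose $N\ne0$ in the given submodule so that $kN$ has minimal length. Let $\Op'$ be the image of $\Op$ in $\End_k(kN)$; it is a PI-algebra. Every nonzero $\Op$-submodule of $N$ spans $kN$ and is therefore faithful over $\Op'$. Hence $\Op'$ is prime. Likewise, if $z\neq0$ lies in the center $Z$ of $\Op'$, then $zN$ spans $kN$, so $z$ is bijective on $kN$.

The subalgebra $k'$ of $\End_k(kN)$ generated by $k$ and $Z$ is commutative and Artinian. It contains the inverses of its bijective elements, and so contains the fraction field $Z'$ of $Z$. By (F2), the algebra $Q=Z'\Op'$ is central simple over $Z'$. Decompose $kN$ according to the local factors $k'_j$ of $k'$. On the $j$th summand, $k\Op$ has the same image as $k_j'\otimes_{Z'}Q$, and the latter algebra has only one simple module. Thus all composition factors of a summand are isomorphic to any of its simple submodules.
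\endproof

\section{Inert elements and pseudonilpotency}

\subsection{Minimal supplements}

\begin{lm}\label{lm der}
If $C$ satisfies {\upshape(P1)}, then $\Der^+C$ generates a nilpotent associative algebra.
\end{lm}

\proof
For an even $D\in\Der^+C$ and large $n$ we have $C=\ker D^n\oplus D^nC$. The first summand is a subalgebra and the second lies in $C^2$. By (P1), $D$ is nilpotent. An odd $D$ is nilpotent as well, because $D^2\in\Der^+C$ is even. Now apply (F3).
\endproof

\begin{lm}\label{lm retract}
Let $M$ be a finite-dimensional model over an algebraically closed field $\KK$, and let $C$ be a minimal supplement in $M$. Then $C$ satisfies {\upshape(P1)}, and there is a homomorphism $e\colon M\to C$ such that $e|_C=1$ and $e\in1+\KK\Op_+$.
\end{lm}

\proof
A supplement in $C$ is a supplement in $M$, which gives (P1). By Lemma~\ref{lm Taylor}, there is an endomorphism $e_0$ of $M$ with $e_0x_i\in C\cap(x_i+M^2)$. The subalgebra $e_0C\subseteq C$ is a supplement, so $e_0|_C$ is bijective. Set $e=(e_0|_C)^{-1}e_0$. Then $ex_i\in x_i+M^2$, and Lemma~\ref{lm Taylor} applies to $e$.
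\endproof

\begin{lm}\label{lm quotient}
If $C$ satisfies {\upshape(P1)} and $C^n\cap\Ann C\ne0$ for all $n$, then $C$ has a pseudonilpotent quotient that is not nilpotent.
\end{lm}

\proof
Let $J$ be maximal among the ideals with $J\cap\Ann C=0$. Every nonzero ideal of $C/J$ meets the image of $\Ann C$, so $C/J$ satisfies (P2). It inherits (P1), and $(C/J)^n\ne0$ for all $n$.
\endproof

\begin{lm}\label{lm extract}
Let $M$ be a finite-dimensional model over a field. Suppose that for infinitely many $n$ some $f_n\in\Phi^n$ has a nonzero inert image in $M$. Then there is a pseudonilpotent $\V$-superalgebra that is not nilpotent.
\end{lm}

\proof
Extend scalars to the algebraic closure, and take $C$ and $e$ from Lemma~\ref{lm retract}. Since $f_n$ is inert, $f_n=ef_n\in C^n\cap\Ann C$. Lemma~\ref{lm quotient} completes the proof.
\endproof

\subsection{Existence of inert elements}

Let $B$ be a pseudonilpotent superalgebra with nilpotent square over a field $E$. In this subsection $\V=\Var\G(B)$, $p=\dim B_0$, and $q=\dim B_1$.

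We use the generic elements~\eqref{eq generic}. Let $\KK$ be the algebraic closure of the field generated over $E$ by the even variables $\tau$. Let $\Lambda$ be the free supercommutative $\KK$-algebra on the odd variables $\tau$ and all the variables $\nu$. Conditions (P1) and (P2) are first-order statements about structure constants, so they persist under extensions of algebraically closed fields. We may therefore replace $B$ by $B\otimes_E\KK$. By Sec.~\ref{SubSec:Models},
$$
M=\KK\Phi\subseteq B\otimes\Lambda
$$
is a finite-dimensional model over $\KK$ that contains $\Phi$.

\begin{lm}\label{lm generate}
Let $x_i'\in x_i+B^2\otimes\Lambda$ have the parity of $x_i$. Then the elements $x_i'$ generate the $\Lambda$-superalgebra $B\otimes\Lambda$.
\end{lm}

\proof
Reduce modulo a maximal ideal of $\Lambda$. The $x_i'$ become even and odd elements of $B$. They span $B$ modulo $B^2$, because the even variables $\tau$ are algebraically independent. By (P1) they generate $B$. Nakayama's lemma now gives the assertion.
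\endproof

\begin{lm}\label{lm socle}
Every nonzero $\KK\Op$-submodule $N$ of $M$ contains a nonzero inert element.
\end{lm}

\proof
The proof is in four steps.

1. The products with one factor from $N$ and at least $j$ other factors from $M^2$ span a submodule of $N$, which is zero for $j=c$. Replacing $N$ by the last nonzero one of these submodules, we may assume that
\begin{equation}\label{eq NM2}
NM^2=M^2N=0.
\end{equation}

2. Take $C$ and $e$ from Lemma~\ref{lm retract}, and extend operators on $M$ to $M\otimes\Lambda$. Let $\xi\colon M\otimes\Lambda\to B\otimes\Lambda$ be the $\Lambda$-linear extension of the inclusion, and set $\pi=\xi e$. By Lemma~\ref{lm generate}, $\pi$ is surjective. Consequently,
\begin{equation}\label{eq onto}
\pi(M^2\otimes\Lambda)=B^2\otimes\Lambda.
\end{equation}
Choose $\delta_i\in M^2\otimes\Lambda$ with $\pi(x_i+\delta_i)=\xi x_i$, and let $\varepsilon$ be the corresponding endomorphism from Lemma~\ref{lm Taylor}. Then $\xi=\pi\varepsilon$ and $\varepsilon N\subseteq N\otimes\Lambda$. Since $\xi N\neq0$, we get $eN\ne0$. Moreover, $eN=N\cap C$, because $e\in\KK\Op$.

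3. A superderivation of $M$ is determined by its values on the $x_i$. Hence $\Der^+M$ is spanned by $\Der^+\Phi$, and these values can be prescribed arbitrarily in $M^2$. For $D\in\Der^+M$, the operator $eD|_C$ lies in $\Der^+C$ and preserves $N\cap C$. By Lemma~\ref{lm der}, there is a nonzero $f\in N\cap C$ such that $eDf=0$ for all $D\in\Der^+M$.

We claim that $Df=0$ for every even or odd $D\in\Der^+M$. By~\eqref{eq onto}, there is $D'\in(\Der^+M)\otimes\Lambda$ of the same parity with $\pi D'x_i=\xi Dex_i$ for all $i$. Both $\pi D'$ and $\xi De$ are superderivations from $M$ to $B\otimes\Lambda$ along the homomorphism $\pi$, so they coincide. Thus
$$
\xi Df=\xi Def=\xi eD'f=0.
$$
The claim follows, since $\xi$ is injective on $M$.

4. By step~3, the space $N_1=\{f\in N\mid(\Der^+M)f=0\}$ is nonzero. By~\eqref{eq NM2}, it is an ideal of $M$. Let $\nn$ be the ideal of $\Lambda$ generated by its variables. Choose the largest $k$ with $N_1\cap(B\otimes\nn^k)\neq0$, and a minimal ideal $N_2$ of $M$ in this intersection. Then $N_2$ embeds into $B\otimes(\nn^k/\nn^{k+1})$. The latter is a direct sum of copies of the regular bimodule $B$, some with reversed parity. The superalgebra $M$ acts on it through the reduction $M\to B$ modulo $\nn$, which is surjective by Lemma~\ref{lm generate}. Some projection maps $N_2$ isomorphically onto a minimal ideal of $B$. By (P2), $N_2\subseteq\Ann M$, so all elements of $N_2$ are inert.
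\endproof

\begin{pr}\label{pr necessity}
If $B$ is not nilpotent, then $\Phi$ contains nonzero inert elements of arbitrarily large degree.
\end{pr}

\proof
Since $B$ is a quotient of $M$, we have $\Phi^n\ne0$ for every $n$. By Lemma~\ref{lm socle}, $\Op_+$ annihilates all simple $\KK\Op$-submodules of $M$. By Lemma~\ref{lm span}, $\Phi^n$ contains a nonzero $\Op$-submodule on which $\Op_+$ acts nilpotently. Hence $\Phi^n$ contains a nonzero inert element. Its homogeneous components are inert too.
\endproof

\section{Critical models}\label{Sec:Critical}

In this section $\F$ is algebraically closed and $\V=\Var\G(A)$, where $A$ is a finite-dimensional superalgebra with nilpotent square. Our aim is the following converse.

\begin{pr}\label{pr sufficiency}
If $\Phi$ is not Noetherian, then there is a pseudonilpotent $\V$-superalgebra that is not nilpotent.
\end{pr}

We assume until the end of the section that $\Phi$ is not Noetherian.

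\subsection{Graded models}

A \textit{graded model} is a model $M$ over a finitely generated graded algebra $K=\F\oplus K_+$ such that $M$ is a finitely generated graded $K$-module and the map $\Phi\to M$ preserves degrees. Denote the image of this map by $\Phi_M$. We call $M$ \textit{bad} if $\Phi_M$ is not Noetherian. By Sec.~\ref{SubSec:Models}, there is a graded model containing $\Phi$, and it is bad.

Let $\mathcal A\subseteq\Op$ be the unital subalgebra generated by all $L_{x_i}$ and $R_{x_i}$. It acts faithfully on a finitely generated module over a commutative ring, so it is a PI-algebra. We fix a set $W\subset\mathcal A$ as in (F1).

\begin{lm}\label{lm finite}
Let $M$ be a model over $K$. If every $w\in W$ acts on $M$ as an operator integral over $K$, then $M$ is a finitely generated $K$-module.
\end{lm}

\proof
By (F1), the image of $K\mathcal A$ in $\End_KM$ is a finitely generated $K$-module. Hence so are the modules
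$$
M_{(1)}=\sum_iK\mathcal Ax_i,\qquad M_{(j+1)}=M_{(j)}+K\mathcal A\bigl(M_{(j)}M_{(j)}\bigr).
$$
By induction, $M_{(j)}$ contains every monomial with at most $j$ submonomials of degree~$2$. A monomial with $c$ such submonomials is zero. Thus $M=M_{(c)}$.
\endproof

A bad model is \textit{critical} if none of its quotients by a nonzero graded $K\Op$-submodule is bad. Since $K$ is a Noetherian ring, every bad model has a critical quotient.

\begin{lm}\label{lm critical}
Any two nonzero graded $K\Op$-submodules of a critical model $M$ have a nonzero intersection. The $K$-module $M$ has exactly one associated prime.
\end{lm}

\proof
If $N_1\cap N_2=0$, then $\Phi_M$ embeds into $\Phi_{M/N_1}\oplus\Phi_{M/N_2}$. This proves the first assertion. For a homogeneous $a\in K$ and large $n$ we have $\ker a^n\cap a^nM=0$, so $a$ is nilpotent or injective on $M$. The second assertion follows, because the associated primes of a graded module are homogeneous.
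\endproof

\subsection{Choice of scalars}

We call a bad model \textit{primary} if it has exactly one associated prime $\pp$. For such a model set $\Delta=K/\pp$, and let $\kappa$ be the fraction field of $\Delta$. The module $M$ embeds into $M_\pp$, which has finite length over $K_\pp$. Consider the finite-dimensional $\bar\kappa\Op$-module
$$
\bigoplus_j\bigl(\pp^jM_\pp/\pp^{j+1}M_\pp\bigr)\otimes_\kappa\bar\kappa .
$$
We call its composition factors the \textit{generic factors} of $M$. The eigenvalues of an operator on it are the \textit{generic eigenvalues} of that operator.

\begin{lm}\label{lm normal}
There is a critical model with the following properties.
\begin{enumerate}
\item[{\upshape(a)}] The generic eigenvalues of the operators $w\in W$ are homogeneous elements of $\Delta$, and $\Delta$ is finite over the subalgebra that they generate.
\item[{\upshape(b)}] The traces of all elements of $\Op$ on all generic factors lie in $\Delta$.
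\end{enumerate}
\end{lm}

\proof
For a primary model, let $d$ be the Krull dimension of $\Delta$. Let $s$ be the number of pairs $(w,\lambda)$, where $w\in W$ and $\lambda$ is a generic eigenvalue of $w$. Take a primary model $M$ with the lexicographically least pair $(d,s)$.

We first describe an operation that we call \textit{splitting}. Let finitely many homogeneous operators $u\in\Op_+$ be given. By the Cayley--Hamilton theorem, each $u$ satisfies on $M$ a monic polynomial in $K[t]$ that is homogeneous when $\deg t=\deg u$. Adjoining roots one at a time, we obtain a graded algebra $K'$, finite and free over $K$, over which these polynomials are products of homogeneous linear factors. The model $K'\otimes_KM$ contains $M$ and is bad. Let $M'$ be a critical quotient of it, with associated prime $\pp'$.

Since $\pp$ acts nilpotently, $\pp\subseteq\pp'$. The minimality of $d$ gives $\pp'\cap K=\pp$. So $K'/\pp'$ is a finite extension of $\Delta$, and after an embedding into $\bar\kappa$ it contains all generic eigenvalues on $M$ of the given operators. The generic factors of $M'$ occur among those of $M$. By the minimality of $s$, each $w\in W$ has the same generic eigenvalues on $M'$ as on $M$.

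After splitting the set $W$, we may assume that its generic eigenvalues lie in $\Delta$. For each pair $(w,\lambda)$ choose a representative $\tilde\lambda\in K$ of degree $\deg w$. Let $K_1$ be the subalgebra generated by these representatives. For each $w$, the operator $\prod_\lambda(w-\tilde\lambda)$ is nilpotent on $M_\pp$, and hence on $M$. By Lemma~\ref{lm finite}, $M_1=K_1\Phi_M$ is a graded model over $K_1$. It is bad, and its only associated prime is $\pp\cap K_1$.

The domain $\Delta_1=K_1/(\pp\cap K_1)$ embeds into $\Delta$, and the generic eigenvalues of $w$ on $M_1$ occur among the same elements $\lambda$. By the minimality of $(d,s)$, the model $M_1$ has the same pair $(d,s)$. Thus all these elements do occur, and $\Delta_1$ is generated by the generic eigenvalues of $W$ on $M_1$.

The traces on the generic factors of $M_1$ are integral over $\Delta_1$ and lie in one finite extension of its fraction field. By the finiteness of normalization, they generate a finite $\Delta_1$-algebra. This algebra is generated by the traces of finitely many homogeneous operators from $\Op_+$. Splitting those operators gives the required model.
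\endproof

\subsection{The trace ring}

Fix a model $M$ as in Lemma~\ref{lm normal}. Among its nonzero graded $K\Op$-submodules annihilated by $\pp$, choose one, $P$, of least rank over $\Delta$. It is a torsion-free $\Delta$-module. All its nonzero graded submodules have the same rank, and therefore the same annihilator in $K\Op$. By (F4), the image of $K\Op$ in $\End_KP$ is prime. Hence the image $Q$ of $\kappa\Op$ in $\End_\kappa P_\pp$ is simple. By Lemma~\ref{lm normal}(b), the center of $Q$ is $\kappa$.

Let $\dim_\kappa Q=m^2$, let $\tr$ be the reduced trace of $Q$, and let $\Sigma$ be its simple module. By Lemma~\ref{lm critical} and (F4), $P$ meets every nonzero $K\Op$-submodule of $M$. Consequently,
\begin{equation}\label{eq simple}
\text{every simple $K_\pp\Op$-submodule of $M_\pp$ is isomorphic to $\Sigma$.}
\end{equation}
Let $T=\F\oplus T_+$ be the graded subalgebra of $\Delta$ generated by all $\tr(u)$, $u\in\Op$.

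\begin{lm}\label{lm notfinite}
The algebra $\Delta/T_+\Delta$ is infinite-dimensional.
\end{lm}

\proof
The image $\Op'$ of $\Op$ in $Q$ spans $Q$ over $\kappa$, so it is a prime PI-algebra. Let $I$ be the $\F$-span of the values on $\Op'$ of the Capelli polynomial
$$
g=\sum_{\sigma\in\mathrm S_{m^2}}(-1)^\sigma z_0y_{\sigma(1)}z_1\cdots y_{\sigma(m^2)}z_{m^2}.
$$
This is a graded ideal of $\Op'$. It is nonzero, since $g$ is not an identity of $Q$. As $g$ is alternating in $\dim_\kappa Q$ variables,
$$
\sum_ig(y_1,\dots,uy_i,\dots,y_{m^2})=m\tr(u)\,g(y_1,\dots,y_{m^2}).
$$
Thus $TI\subseteq I$. By (F2), $I$ contains a nonzero central element $a$, which we may take to be homogeneous. Then
$$
a=\tfrac1m\tr(a)\in T,\qquad aT\subseteq\Op'.
$$

Suppose that $\Delta/T_+\Delta$ is finite-dimensional. By the graded Nakayama lemma, $\Delta$ is finite over a finitely generated graded subalgebra $T'\subseteq T$ containing $a$. So $P$ is a finitely generated $T'$-module.

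Let $N_1\subseteq N_2\subseteq\dots$ be graded $\Op$-submodules of $\Phi_M\cap P$. There is $i_0$ such that $T'N_i$ is the same module $N$ for all $i\geqslant i_0$. By the Artin--Rees lemma, for some $k$ we have
$$
N\cap a^kP\subseteq aN=aT'N_{i_0}\subseteq N_{i_0}.
$$
Hence the intersections $N_i\cap a^kP$ stabilize. The images of the $N_i$ in $M/a^kP$ also stabilize, because $a^kP$ is a nonzero graded $K\Op$-submodule and $M$ is critical. Therefore $\Phi_M\cap P$ is Noetherian. So is $\Phi_{M/P}$, and this contradicts the badness of~$M$.
\endproof

\subsection{Proof of Proposition~\ref{pr sufficiency}}

By Lemma~\ref{lm notfinite}, there is a homogeneous prime $\qq\ne K_+$ of $K$ such that $\pp\subseteq\qq$ and $T_+\subseteq\qq/\pp$. We have $M\subseteq M_\qq\subseteq M_\pp$. Since $K/\qq$ is infinite-dimensional, Lemma~\ref{lm normal}(a) shows that some $w\in W$ has a generic eigenvalue outside $\qq/\pp$.

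The operator $w$ satisfies on $M$ a product of linear polynomials over $K$. Separate the roots that lie in $\qq$ from the others. The two resulting factors are comaximal over $K_\qq$. This gives an idempotent $\rho\in K_\qq[w]$ with the following properties:
\begin{itemize}
\item on $\rho M_\qq$, the operator $w$ has an inverse that is a polynomial in $w$ over $K_\qq$;
\item on $(1-\rho)M_\qq$, the operator $w$ is nilpotent modulo every power of $\qq$.
\end{itemize}
By the choice of $w$, we have $\rho\neq0$. Take $f\in\Phi$ with $\rho f\neq0$, and set $U=K_\qq[w]\rho f$. For every $n_0$, the elements $w^n\rho f$ with $n\geqslant n_0$ generate the $K_\qq$-module $U$.

Let $Y$ be the largest $K_\pp\Op$-submodule of $M_\pp$ whose composition factors are all isomorphic to $\Sigma$. By Lemma~\ref{lm span} and~\eqref{eq simple}, every nonzero $\Op$-submodule of $M_\pp$ meets $Y$. It follows that there is $v\in\Op$ such that
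\begin{equation}\label{eq vU}
0\neq vU\subseteq Y\cap M_\qq.
\end{equation}
Indeed, let $u_1,\dots,u_l$ generate $U$ over $K_\qq$, and start with $v=1$. For $j=1,\dots,l$ in turn, if $vu_j\neq0$, multiply $v$ on the left by an element of $\Op$ that sends $vu_j$ to a nonzero element of $Y$. At each step $vU$ remains nonzero, and the images of the earlier generators remain in $Y$.

By Krull's intersection theorem, there is $k$ such that $vU$ has a nonzero image in $M'=M_\qq/\qq^kM_\qq$. The Artinian local ring $K_\qq/\qq^kK_\qq$ has a coefficient field $E\supseteq\F$, and $M'$ is finite-dimensional over $E$. Let $Y'$ be the image of $Y\cap M_\qq$ in $M'$.

We claim that $\Op_+$ acts nilpotently on $Y'$. Let $u\in\Op_+$ be homogeneous. By Newton's formulas, the non-leading coefficients of its reduced characteristic polynomial in $Q$ lie in $T_+$. Lift this polynomial to $\chi\in K[t]$ with $\chi\equiv t^m\pmod\qq$. The operator $\chi(u)$ annihilates $\Sigma$, so it is nilpotent on $Y$. Since $\qq$ acts nilpotently on $Y'$, so does $u$. The homogeneous elements of $\Op_+$ are closed under multiplication, and the claim follows from (F3).

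For all large $n$, the element $vw^nf\in\Phi^n$ has the same image in $M'$ as $vw^n\rho f$. By~\eqref{eq vU}, this image lies in $Y'$. It is nonzero for infinitely many $n$, since otherwise $vU$ would vanish in $M'$. Choose the largest $j\geqslant0$ such that $\Op_+^jvw^nf\ne0$ in $M'$ for infinitely many $n$. For all but finitely many of these $n$, the space $\Op_+^jvw^nf\subseteq\Phi^n$ has a nonzero inert image. It remains to apply Lemma~\ref{lm extract} to the $E$-span of the image of $\Phi$ in $M'$.
\hfill$\square$

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}

\subsection{Proof of Theorem~\ref{th1}}

Suppose that $B$ is a pseudonilpotent $\V$-superalgebra that is not nilpotent. By Proposition~\ref{pr necessity} and Lemma~\ref{lm reduction}(b), the ordered set of subsets of $\mathbb N$ embeds into the ordered set of subvarieties of $\Var\G(B)\subseteq\V$. In particular, $\V$ has an infinite strictly descending chain of subvarieties. The intersection of this chain cannot be distinguished in $\V$ by finitely many identities.

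Conversely, suppose that some subvariety cannot be so distinguished. Then the free $\V$-algebra has an infinite strictly ascending chain of T-ideals. The chain remains strict after extension of scalars, so we may assume that $\F$ is algebraically closed. By Lemma~\ref{lm reduction}(a), $\Phi$ is not Noetherian for suitable $p,q$. Proposition~\ref{pr sufficiency} completes the proof.
\hfill$\square$

\subsection{Proof of Theorem~\ref{th2}}

Let $\mathfrak F$ be the free nonassociative algebra of countable rank, and let $I(\mathcal U)\subseteq\mathfrak F$ be the T-ideal of a variety $\mathcal U$. Then
$$
I(\mathcal U^+)=I(\mathcal U)\mathfrak F+\mathfrak FI(\mathcal U).
$$

\begin{lm}\label{lm plus}
The variety $\V^+$ is generated by the Grassmann envelope of a finite-dimensional superalgebra with nilpotent square.
\end{lm}

\proof
Define a product on $\hat A=A\oplus A\oplus(A\otimes A)$ by
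$$
(a,a',t)(b,b',t')=(ab,\;a'b',\;a\otimes b').
$$
The third summand lies in the annihilator, so $\G(\hat A)\in\V^+$. Products with $2c$ factors from $\hat A^2$ vanish.

Let $f$ be a multilinear identity of $\G(\hat A)$, of degree $n\geqslant2$. Write $f=\sum_Sf_S$, where $S$ runs over the nonempty proper subsets of the variables and $f_S=\sum_jg_jh_j$ collects the monomials whose left factor has the set of variables $S$. Substitute elements of the first copy of $\G(A)$ for the variables in $S$, and elements of the second copy for the others. Only $f_S$ contributes to the third component. Using disjoint sets of Grassmann generators in the two copies, we find that the tensor $\sum_jg_j\otimes h_j$ vanishes in $\mathfrak F/I(\V)\otimes\mathfrak F/I(\V)$. Hence $f_S\in I(\V^+)$ for every $S$.
\endproof

Suppose that $\V$ satisfies the condition of Theorem~\ref{th2}. Property (P1) passes from $B$ to $B/\Ann B$, and nilpotency passes back. So $\V^+$ and $\V^{++}$ satisfy the condition too. By Lemma~\ref{lm plus}, Theorem~\ref{th1} applies to $\V^{++}$. Thus, for any $\mathcal U\subseteq\V^+$, the T-ideal $I(\mathcal U)$ is finitely generated modulo
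$$
I(\V^{++})\subseteq I(\mathcal U)\mathfrak F+\mathfrak FI(\mathcal U).
$$
By induction on degree, the same finite set generates $I(\mathcal U)$. Therefore $\V^+$ is Spechtian.

Conversely, let $B$ be a non-nilpotent $\V$-superalgebra satisfying (P1). Write $B=H\oplus B^2$ as a superspace, and set
$$
C=H\oplus(B\otimes B),\qquad \mu(h+b\otimes b')=h+bb',\qquad u\cdot v=\mu(u)\otimes\mu(v).
$$
Then $\mu\colon C\to B$ is a surjective homomorphism with $\ker\mu\subseteq\Ann C$, so $C$ is a $\V^+$-superalgebra. A supplement in $C$ maps onto $B$ by (P1). Its square is then $B\otimes B=C^2$, so it equals $C$. Thus $C$ satisfies (P1).

Let $N=\bigcap_nB^n$. Since $0\neq N\subseteq B^2\ne B$, we have $\dim B\geqslant2$. The space $N\otimes B$ lies in every $C^n$, and $\mu$ maps it into the space $N$ of smaller dimension. Hence $C^n\cap\Ann C\ne0$ for all $n$. By Lemma~\ref{lm quotient} and Theorem~\ref{th1}, $\V^+$ is not Spechtian.
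\hfill$\square$

\begin{rem}
{\upshape
We illustrate both sides of the criterion.

In a Lie superalgebra, the multiplications lie in $\Der^+$, so (P1) implies nilpotency by Lemma~\ref{lm der}. The variety of Lie algebras whose commutator ideal is nilpotent of a given class is generated by an algebra of triangular matrices (see~\cite{Drensky}). Hence Krasil'nikov's theorem~\cite{Krasilnikov} is a special case of Theorem~\ref{th2}.

Kuz'min's superalgebra~\cite{Kuzmin} has an even basis element $a$, odd basis elements $y,z,v,w$, and the nonzero products
$$
zz=a,\qquad ya=v,\qquad za=w,\qquad yv=vy=a.
$$
For any odd $y'\equiv y$ and $z'\equiv z$ modulo the square, we have $z'z'=a$, $y'a=v$, and $z'a=w$. This gives (P1). Every nonzero ideal contains $w$, which gives (P2). Finally, $y(ya)=a$, so the superalgebra is not nilpotent. By Theorem~\ref{th1}, its variety is not Spechtian and has at least a continuum of subvarieties.}
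\end{rem}

\section{Limit varieties of right alternative metabelian algebras}\label{Sec:Limit}

\subsection{Auxiliary tensors}

Let $H=\F^3$. The space $U=(\bigwedge^2H)^*$ is three-dimensional; denote its standard basis by $1,2,3$. Words of length $n$ in these symbols form a basis of $U^{\otimes n}$. The \textit{least word} of a nonzero tensor is the lexicographically least word in its support.

Let $[ijk]$ denote the determinant tensor of $U^{\otimes3}$ placed in the positions $i,j,k$, and set
$$
t_0=[135][246],\qquad t_1=[134][256].
$$
Each of these tensors spans a $\mathrm{GL}(H)$-stable line in $U^{\otimes6}$. Their least words are $112233$ and $112323$. For a binary word $\alpha=\alpha_1\dots\alpha_l$, set $t_\alpha=t_{\alpha_1}\otimes\dots\otimes t_{\alpha_l}$.

For a real $\theta\in(0,1)$, let $\mathcal L_\theta$ be the set of finite factors of the binary sequence
$$
\lfloor(k+1)\theta\rfloor-\lfloor k\theta\rfloor,\qquad k=0,1,\dots
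$$
The number of ones in a factor of length $l$ differs from $l\theta$ by less than $1$. Hence $\mathcal L_\theta\cap\mathcal L_{\theta'}$ is finite for $\theta\ne\theta'$.

Let $\mathcal T_n(\theta)\subseteq U^{\otimes n}$ be spanned by the tensors obtained from the $t_\alpha$, $\alpha\in\mathcal L_\theta$, by applying arbitrary linear forms to some initial and some final tensor factors. This space is nonzero and $\mathrm{GL}(H)$-stable.

\begin{lm}\label{lm disjoint}
If $\theta\ne\theta'$, then $\mathcal T_n(\theta)\cap\mathcal T_n(\theta')=0$ for all large $n$.
\end{lm}

\proof
Let $n\geqslant17$. The space $\mathcal T_n(\theta)$ lies in the sum of the spaces
$$
U^{\otimes a}\otimes t_\alpha\otimes U^{\otimes b},\qquad 0\leqslant a,b\leqslant5,\quad\alpha\in\mathcal L_\theta,\quad a+6|\alpha|+b=n.
$$
The least word of a nonzero element of such a summand contains the least word of $t_\alpha$ in the positions $a+1,\dots,n-b$. In this part, the factor $11$ occurs exactly at the beginnings of the blocks of length $6$. Therefore the positions $6,\dots,12$ determine $a$, and then the whole word determines $\alpha$.

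So the least words of elements of distinct summands are distinct, and the least word of a sum is one of them. A nonzero element of $\mathcal T_n(\theta)\cap\mathcal T_n(\theta')$ thus yields a word in $\mathcal L_\theta\cap\mathcal L_{\theta'}$ of length at least $(n-10)/6$. This is impossible for large $n$.
\endproof

\subsection{Auxiliary algebras}

Let $J_n(\theta)\subset(\bigwedge^2H)^{\otimes n}$ be the annihilator of $\mathcal T_n(\theta)$. By construction, $J(\theta)=\bigoplus_nJ_n(\theta)$ is an ideal of the tensor algebra of $\bigwedge^2H$. It is stable under $\mathrm{GL}(H)$, and by density under $\End H$. The quotient $\Gamma$ by this ideal is a unital associative algebra that is nonzero in every degree.

Define an algebra $A_\theta=H\oplus\Gamma\oplus(\Gamma\otimes H)$ by
$$
h\cdot g=g\otimes h,\qquad (g\otimes h)\cdot h'=-h'\cdot(g\otimes h)=g\,(h\wedge h')
$$
for $g\in\Gamma$ and $h,h'\in H$. All other products of the three summands are zero. The algebra $A_\theta$ is defined over $\mathbb Q$ and is not nilpotent.

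\begin{lm}
The algebra $A_\theta$ lies in $\mathrm{RA}_2'$.
\end{lm}

\proof
The ideal $N=\Gamma\oplus(\Gamma\otimes H)$ contains $A_\theta^2$, and $N^2=0$. So $A_\theta$ is metabelian. Jordan products lie in $\Gamma\otimes H$, and $(\Gamma\otimes H)\circ A_\theta=0$.

The linearized right alternative identity needs checking only when exactly one argument $u$ lies in $N$ and the other two lie in $H$. It then follows from the relations
$$
(uh)h'=0,\qquad (hu)h'=h(u\circ h').
$$
The first relation is clear. In the second, both sides vanish for $u\in\Gamma\otimes H$, and both equal $g\,(h\wedge h')$ for $u=g\in\Gamma$.
\endproof

\begin{lm}\label{lm intersection}
If $\theta\ne\theta'$, then the variety $\Var A_\theta\cap\Var A_{\theta'}$ is nilpotent.
\end{lm}

\proof
Set $S_y=L_y+R_y$ and
$$
f_n=R_{y_{2n}}S_{y_{2n-1}}\cdots R_{y_2}S_{y_1}(xx').
$$
On the square of $A_\theta$ we have $R_yR_z=S_yS_z=0$. Hence every subvariety of $\Var A_\theta$ that satisfies $f_n=0$ is nilpotent.

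The operator $R_zS_y$ annihilates $\Gamma\otimes H$. On $\Gamma$ it is the right multiplication by $\bar y\wedge\bar z$, where the bar denotes the component in $H$. In particular, the values of $f_n$ depend on the $y_i$ only through a three-dimensional space. So, modulo the identities of $A_\theta$, the irreducible constituents of the $\mathrm S_{2n}$-module generated by $f_n$ have at most three rows. Therefore $f_n=0$ follows from its specializations in which every $y_i$ is one of three variables $z_1,z_2,z_3$.

Identify $z_1,z_2,z_3$ with the basis of $H$. In both varieties, $f_n$ is skew-symmetric in each pair $y_{2i-1},y_{2i}$, so linear combinations of these specializations are parametrized by $(\bigwedge^2H)^{\otimes n}$. The elements of $J_n(\theta)$ give identities of $A_\theta$, because $J_n(\theta)$ is stable under $\End H$. The same holds for $\theta'$. By Lemma~\ref{lm disjoint},
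$$
J_n(\theta)+J_n(\theta')=({\textstyle\bigwedge^2}H)^{\otimes n}
$$
for large $n$. Thus the intersection satisfies $f_n=0$.
\endproof

\subsection{Proof of Theorem~\ref{th3}}

Nilpotency of a given index is expressed by finitely many identities. Hence the intersection of a chain of non-nilpotent varieties is not nilpotent. By Zorn's lemma, $\Var A_\theta$ contains a minimal non-nilpotent variety $\mathfrak L_\theta$. By Lemma~\ref{lm intersection}, these varieties are pairwise distinct. Their proper subvarieties are nilpotent and therefore finitely based.

We show that only countably many $\mathfrak L_\theta$ are finitely based. Consider a finite system of identities together with the field generated by its coefficients. There are countably many such pairs up to isomorphism. Whether the system implies a given identity with rational coefficients depends only on the isomorphism type. The identities of $A_\theta$ are spanned by those with rational coefficients. So if $\mathfrak L_\theta$ and $\mathfrak L_{\theta'}$ have finite bases of the same type, then $\mathfrak L_{\theta'}\subseteq\Var A_\theta$, and Lemma~\ref{lm intersection} gives $\theta=\theta'$.

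The same argument applies to finite tables of structure constants. There are countably many types of finite-dimensional superalgebras, and a non-nilpotent one is a $\Var A_\theta$-superalgebra for at most one $\theta$.

After removing countably many values of $\theta$, we are left with a continuum of varieties $\mathfrak L_\theta$ having all the required properties.
\hfill$\square$

\end{document}
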